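\documentclass{amsart}

\usepackage{enumerate, amsmath, amsfonts, amssymb, amsthm, xcolor, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\dotprod}[2]{\langle #1 | #2 \rangle}
\newcommand{\eqdef}{:=}
\newcommand{\core}{\mathsf{K}}
\newcommand{\Rin}{\chi^{\mathrm{R}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}

\title[Non-realizability and approximate stretchability]{Non-realizability and approximate stretchability \\ for arrangements of pseudotriangles}
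\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which pseudoline arrangements are dual to pseudotriangles in the Euclidean plane, and hence which ones occur in the facets of the subword complexes that model pseudotriangulations.
We first disprove the 1994 conjecture of M.~Pocchiola and G.~Vegter that every pseudoline arrangement is realized by disjoint pseudotriangles, and show that recognizing those which are is $\exists\R$-hard.
We also show that some order types are not realized by disjoint convex bodies, which answers a question of M.~Dobbins, A.~Holmsen and A.~Hubard.
We then prove that $n$ pseudotriangles covering no point more than $t$ times have the order type of a point set up to $O(t^{1/2}n^{5/2})$ triples, and that this bound is tight in both parameters.
The same tight bound, with $t=k$, holds for the $k$-pseudotriangulations of V.~Pilaud and M.~Pocchiola.
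\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The facets of a spherical subword complex of type~$A$~\cite{KnutsonMiller} are the pseudoline arrangements drawn on a fixed sorting network.
Some of these networks come from geometry.
The tangents to a pseudotriangle form a pseudoline~\cite{PocchiolaVegter94, PocchiolaVegter96}, and V.~Pilaud and M.~Pocchiola~\cite{PilaudPocchiola} used this duality to identify the pointed pseudotriangulations of a point set with the arrangements on one network.
This is how the greedy flip algorithm passed from pseudotriangulations to networks, before V.~Pilaud and C.~Stump~\cite{PilaudStump} carried it to all finite Coxeter groups.

How much of this combinatorics is geometric is a question as old as the duality.
M.~Pocchiola and G.~Vegter~\cite{PocchiolaVegter94} showed that every pseudoline arrangement is isomorphic to the dual of a family of pseudotriangles, and conjectured that the pseudotriangles can be chosen pairwise disjoint; see also the survey~\cite{FelsnerGoodman}.
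Convex bodies have a parallel history.
J.~Pach and G.~T\'oth~\cite{PachToth} found disjoint segments whose order type is not that of a point set.
Following a question in~\cite{HMMS}, M.~Dobbins, A.~Holmsen and A.~Hubard~\cite{DHH} realized every order type by convex bodies, and asked whether disjoint bodies suffice~\cite[Section~7]{DHH}.

In this paper, we answer both questions in the negative.
Our starting point is that the dual of some point always fits between the duals of two disjoint pseudotriangles.
A realization of a doubled arrangement therefore stretches the original one.
We obtain an order type on $18$ elements, and a projective arrangement of $27$ pseudolines, with no realization by disjoint pseudotriangles (Corollary~\ref{coro:counterexample}), and we show that deciding realizability is hard for the existential theory of the reals (Corollary~\ref{coro:hardness}).
Bounded overlap does not help: some order types force a constant fraction of the pseudotriangles to share a point.
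The same is true for convex bodies (Theorem~\ref{thm:convex}).

We then measure how far from stretchable an arrangement of pseudotriangles can be.
An arbitrary arrangement of $n$ pseudolines may disagree with every point set on $\Theta(n^3)$ triples.
For pseudotriangles covering each point at most $t \le n$ times, we prove that the worst case is $\Theta(t^{1/2}n^{5/2})$ (Theorem~\ref{thm:distance}).
The upper bound combines a centerpoint version of our first observation with the matchings of low crossing number of B.~Chazelle and E.~Welzl~\cite{ChazelleWelzl}.
Both bounds carry over to the subword complexes of $k$-pseudotriangulations of point sets (Theorem~\ref{thm:multi}).
In particular, for $k = o(n)$, every facet of such a complex agrees with a point set on almost all triples.


\section{Pseudoline arrangements and order types}
\label{sec:arrangements}

\subsection{Pseudolines and pivots}
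\label{subsec:pseudolines}

Let $\Sph$ be the unit circle of~$\R^2$, oriented counterclockwise.
A \defn{curve} is a continuous function $f : \Sph \to \R$, which we identify with its graph in $\Sph \times \R$.
The point $(u,y)$ of this cylinder stands for the line $\set{x \in \R^2}{\dotprod{x}{u} = y}$.
Identifying $(u,y)$ with $(-u,-y)$ gives the M\"obius strip of all lines.
A \defn{pseudoline} is a curve with $f(-u) = -f(u)$ for all~$u$.
The \defn{dual} of a point $p \in \R^2$ is the pseudoline $p^*(u) \eqdef \dotprod{p}{u}$.

A \defn{pivot} of an odd continuous function $\varphi : \Sph \to \R$ is a vector $u \in \Sph$ such that
$$\varphi(v) \det(v,u) \ge 0 \qquad \text{for all } v \in \Sph.$$
In this case, $\varphi(u) = \varphi(-u) = 0$ and $-u$ is a pivot of~$-\varphi$.
For two points $p \ne q$, the pivot of $q^*-p^*$ is the \defn{left normal} of $q-p$, that is, its direction rotated by~$\pi/2$.

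\begin{lemma}
\label{lem:rotation}
Let $f,g,h$ be pseudolines, $u$ a pivot of $g-f$, $v$ a pivot of $h-g$, and $\sigma \in \{\pm 1\}$.
If $\sigma \cdot (h-g)(u) > 0$, then $\sigma \cdot (f-h)(v) \ge 0$.
\end{lemma}

\begin{proof}
As $(h-g)(u) \ne 0$, we have $u \ne \pm v$.
Since $v$ is a pivot of $h-g$, we get $\sigma \det(u,v) > 0$.
Since $u$ is a pivot of $g-f$, it follows that $\sigma \cdot (g-f)(v) \le 0$.
Finally, $g(v) = h(v)$.
\end{proof}

An \defn{arrangement} is a finite family $\Lambda$ of pseudolines such that no three have a common point, and the difference of any two has finitely many zeros and has a pivot.
This pivot is then unique, and marks the only crossing of the two pseudolines in the M\"obius strip.
Their other common points are \defn{contacts}.
An arrangement without contacts is \defn{simple}.
The \defn{order type} of $\Lambda$ is the function on triples of distinct pseudolines given by
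\begin{equation}
\label{eq:orderType}
\chi(f,g,h) \eqdef \sign\,(h-g)(u), \qquad \text{where $u$ is the pivot of $g-f$.}
\end{equation}
It is alternating by Lemma~\ref{lem:rotation}, and it does not change when the contacts are pulled apart.
For three non-collinear points, $\chi(p^*,q^*,r^*) = 1$ exactly when $pqr$ is counterclockwise.

We use two standard facts, see~\cite[Chapter~6]{BLSWZ}.
The order types are precisely the uniform acyclic chirotopes of rank~$3$.
Moreover, if two simple arrangements are isomorphic in the projective plane, then after relabeling their order types differ by a \defn{reorientation}: $\chi'(a,b,c) = \varepsilon_a \varepsilon_b \varepsilon_c \, \chi(a,b,c)$ for some signs~$\varepsilon_a$.

\subsection{Stretchability and blow-ups}
\label{subsec:blowups}

Let $\chi$ be an order type on a set~$X$.
We denote by $\dist(\chi)$ the minimum, over all point sets $(p_x)_{x \in X}$ in general position, of the number of $3$-subsets of $X$ whose orientation differs from that given by~$\chi$.
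We say that $\chi$ is \defn{stretchable} if $\dist(\chi) = 0$.
Deleting elements cannot increase $\dist(\chi)$.

An \defn{$r$-fold blow-up} of $\chi$ is an order type $\chi'$ on $X \times [r]$, where $[r] \eqdef \{1,\dots,r\}$, such that $\chi'\big((x,a),(y,b),(z,c)\big) = \chi(x,y,z)$ whenever $x,y,z$ are distinct.

\begin{lemma}
\label{lem:blowup}
Let $\chi$ be an order type on at least three elements, and let $r \ge 1$.
\begin{enumerate}[(i)]
\item One can compute in time polynomial in $r|X|$ an $r$-fold blow-up of~$\chi$, which is stretchable if $\chi$ is.
\item Every $r$-fold blow-up $\chi'$ of $\chi$ satisfies $\dist(\chi') \ge r^3 \dist(\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We add the copies one at a time.
To copy~$x$, choose two other elements $a,b$ and take the lexicographic extension by $[x^+,a^+,b^+]$, see~\cite[Section~7.2]{BLSWZ}.
It is uniform and acyclic, and the new element $x'$ satisfies $\chi(x',y,z) = \chi(x,y,z)$ for $y,z \ne x$.
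In a point set, it is realized by $p_x + \epsilon(p_a-p_x) + \epsilon^2(p_b-p_x)$ for small~$\epsilon > 0$.

(ii) Take a point set attaining $\dist(\chi')$ and keep one random copy of each element.
At least $\dist(\chi)$ wrong triples are kept, and each wrong triple is kept with probability at most~$r^{-3}$.
\end{proof}

\begin{example}[Pappus and Ringel]
\label{exm:Ringel}
All indices in this example are taken modulo~$3$.
Let $E_0E_1E_2$ be a counterclockwise triangle.
For an interior point with barycentric coordinates $(x_0,x_1,x_2)$, set $\rho_k \eqdef x_{k+1}/x_{k+2}$.
Any three positive numbers with product $1$ are the ratios of a unique interior point, and the level sets of $\rho_k$ lie on rays from~$E_k$.
Consider the matrix
$$M \eqdef \begin{pmatrix} -3 & 2 & 1 \\ 4 & 0 & -4 \\ -1 & -2 & 3 \end{pmatrix}.$$
Its entries are distinct, and its rows and columns sum to zero.
We thus define six distinct interior points $P_i$ and $Q_j$ by $\rho_k(P_i) = \rho_k(Q_j) = \exp(M_{ij})$ for $i+j+k = 0$.
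The nine points form a Pappus configuration: $E_k,P_i,Q_j$ are collinear whenever $i+j+k = 0$.
Let $u_{jk}$ be the common left normal of $P_i-E_k$ and $Q_j-E_k$.
For fixed~$j$, the three vectors $u_{jk}$ positively span the plane.

Add to each $Q_j^*$ a small multiple of a smooth odd function which is positive at these three vectors.
After a further generic perturbation, the nine duals form a simple arrangement.
Its order type $\Rin$ satisfies
\begin{equation}
\label{eq:Ringel}
\begin{aligned}
\Rin(E_k,E_{k+1},P_i) = \Rin(E_k,E_{k+1},Q_j) & = 1 && \text{for all } i,j,k, \\
\Rin(E_k,P_i,Q_j) & = 1 && \text{for } i+j+k = 0.
\end{aligned}
\end{equation}
This way of breaking Pappus' theorem is due to G.~Ringel~\cite{Ringel}.
\end{example}

We include the classical determinant argument showing that $\Rin$ is not stretchable, since we need to know that it only uses the signs~\eqref{eq:Ringel}.

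\begin{lemma}
\label{lem:Ringel}
No nine vectors of $\R^3$, any three of them independent, have determinants with the signs~\eqref{eq:Ringel}.
\end{lemma}

\begin{proof}
Assume that such vectors exist.
For $Y$ among the $P_i$ and $Q_j$, the numbers $x_k(Y) \eqdef \det(E_{k+1},E_{k+2},Y)$ are positive, and the ratios $\rho_k(Y) \eqdef x_{k+1}(Y)/x_{k+2}(Y)$ have product~$1$.
The identity
$$\det(E_0,E_1,E_2) \det(E_k,P_i,Q_j) = x_{k+1}(P_i)\,x_{k+2}(Q_j) - x_{k+2}(P_i)\,x_{k+1}(Q_j)$$
shows that the nine quotients $\rho_k(P_i)/\rho_k(Q_j)$ with $i+j+k = 0$ are all larger than $1$ or all smaller than~$1$.
But their product is~$1$.
\end{proof}

\subsection{Pseudotriangles and subword complexes}
\label{subsec:pseudotriangles}

A \defn{pseudotriangle} $\Delta$ is a closed topological disk bounded by three convex arcs, polygonal or smooth, which bulge inwards and meet at three convex corners.
A \defn{tangent} to $\Delta$ is a line which supports one of the arcs at an interior point of that arc, or which passes through a corner and lies within its closed angle.
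For example, the tangents to a triangle are the lines joining a vertex to a point of the opposite side.
We rely on the following two properties.

\begin{proposition}[\cite{PocchiolaVegter94, PocchiolaVegter96}, see also~\cite{PilaudPocchiola, RoteSantosStreinu}]
\label{prop:tangents}
A pseudotriangle $\Delta$ has exactly one tangent in each direction, and these tangents form a pseudoline~$\Delta^*$.
Two disjoint pseudotriangles have exactly one common tangent.
\end{proposition}

Note that $(z + \delta\Delta)^* = z^* + \delta\Delta^*$ for $z \in \R^2$ and $\delta > 0$.
Since every tangent meets~$\Delta$, we have $|\Delta^* - p^*| \le \epsilon$ if $\Delta$ lies within distance $\epsilon$ of~$p$.
A family of pseudotriangles \defn{realizes} an order type $\chi$ if their duals form a simple arrangement with order type~$\chi$.
Disjoint pseudotriangles, no three of which share a tangent, always realize some order type.
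Every stretchable order type is realized by tiny disjoint triangles.

\begin{example}[Multipseudotriangulations]
\label{exm:multi}
Let $P$ be a set of $n+2k$ points in general position.
For each $u \in \Sph$, discard the $k$ largest and the $k$ smallest of the values $p^*(u)$, for $p \in P$.
The remaining values trace a primitive sorting network with $n$ levels.
A \defn{$k$-pseudotriangulation} of $P$ is an arrangement of $n$ pseudolines whose union is this network~\cite{PilaudPocchiola}.
The contact sets of these arrangements are the facets of the subword complex $\mathcal{SC}(\mathrm{Q},w_\circ)$, where $\mathrm{Q}$ is the word read on the network during a half-turn and $w_\circ$ is the longest element of~$\mathfrak{S}_n$, see~\cite[Section~3.2]{PilaudStump}.
By~\cite[Section~3]{PilaudPocchiola}, the $1$-pseudotriangulations of $P$ are exactly the families of duals of the faces of the pointed pseudotriangulations of~$P$.
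For $P$ in convex position, one recovers the $k$-triangulations.
\end{example}


\section{Cores and sandwiches}
\label{sec:cores}

\subsection{The core of a pseudoline}
\label{subsec:core}

We first express disjointness in terms of pseudolines alone.
The \defn{core} of a pseudoline $f$ is the set
$$\core(f) \eqdef \set{p \in \R^2}{0 \in \conv \set{u \in \Sph}{f(u) > p^*(u)}}.$$
It is open, since membership is witnessed by finitely many strict inequalities.
The \defn{ply} of a family of pseudolines is the largest number of them whose cores have a common point.

\begin{lemma}
\label{lem:core}
If $p \notin \core(f)$, then $f-p^*$ has a pivot.
If $p \in \core(f)$, then every pseudoline uniformly close enough to $p^*$ meets $f$ at least three times in the M\"obius strip.
\end{lemma}

\begin{proof}
Let $U \eqdef \set{u \in \Sph}{f(u) > p^*(u)}$.
If $0 \notin \conv U$, there is $w \ne 0$ with $\dotprod{w}{\cdot} \ge 0$ on~$U$.
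As $f-p^*$ is odd, the left normal of $w$ is a pivot of it.

Assume that $0 \in \conv U$.
Since $U$ contains no antipodal pair, it contains three vectors $u_1,u_2,u_3$ which positively span the plane.
They alternate with $-u_1,-u_2,-u_3$ around~$\Sph$.
Hence $f-p^*$ takes alternating signs at these six vectors, and this persists under small perturbations.
\end{proof}

\begin{proposition}
\label{prop:ply}
\begin{enumerate}[(i)]
\item For a pseudotriangle $\Delta$, the core $\core(\Delta^*)$ lies in the interior of~$\Delta$.
\item A $k$-pseudotriangulation of a point set has ply at most~$k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $p \in \core(\Delta^*)$.
By Lemma~\ref{lem:core}, every small triangle around $p$ has at least three common tangents with~$\Delta$, so it meets $\Delta$ by Proposition~\ref{prop:tangents}.
Thus $\Delta$ contains the open set~$\core(\Delta^*)$.

(ii) Since cores are open, it suffices to consider a point $p$ on no line spanned by~$P$.
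Then $p^*$ meets the duals of the points of $P$ in $n+2k$ distinct points of the M\"obius strip, each of which lies on at most one of the $n$ pseudolines.
Each of these pseudolines meets $p^*$ at least once, and at least three times if its core contains~$p$.
So at most $k$ cores contain~$p$.
\end{proof}

Part~(ii) is a form of the covering property of the stars of a multipseudotriangulation studied in~\cite[Section~4]{PilaudPocchiola}.

\subsection{The sandwich property}
\label{subsec:sandwich}

The next proposition is the key to all our results on pseudotriangles.
Its proof follows the usual pattern for Chebyshev approximation and for centerpoints.

\begin{proposition}
\label{prop:sandwich}
Let $s \ge 1$, and let $F$ be a finite family of at least $t+3s-2$ pseudolines with ply at most~$t$.
There is a point $p$ such that, for every $u \in \Sph$, at least $s$ members $f$ of $F$ satisfy $f(u) \le p^*(u)$ and at least $s$ satisfy $f(u) \ge p^*(u)$.
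In particular, if $|F| > t$, then $\min F \le p^* \le \max F$ for some point~$p$.
\end{proposition}

\begin{proof}
Let $g(u)$ be the $s$th smallest of the values $f(u)$, for $f \in F$.
The function
$$\Phi(p) \eqdef \max_{u \in \Sph} \big( g(u) - \dotprod{p}{u} \big)$$
is continuous and tends to infinity with~$|p|$.
Let $p$ be a point where it is minimal, and let $U$ be the compact set of vectors $u$ attaining the maximum for this~$p$.
Then $0 \in \conv U$.
Indeed, otherwise some $w$ has $\dotprod{w}{\cdot} > 0$ on $U$, and $\Phi(p + \epsilon w) < \Phi(p)$ for small $\epsilon > 0$.
By Carath\'eodory's theorem, $0$ is in the convex hull of at most three vectors of~$U$.

Assume that $\Phi(p) > 0$.
At each of these vectors, at most $s-1$ members of $F$ satisfy $f \le p^*$.
At least $|F| - 3(s-1) \ge t+1$ members thus satisfy $f > p^*$ at all of them, and have $p$ in their core.
This contradicts the bound on the ply.

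Therefore $g \le p^*$, which is the first assertion.
The second follows by replacing $u$ with~$-u$.
The last sentence is the case $s = 1$.
\end{proof}


\section{Order types without disjoint realizations}
\label{sec:nonRealizable}

\subsection{Pseudotriangles}
\label{subsec:conjecture}

Our first main result says that blow-ups of small ply are only possible for stretchable order types.

\begin{theorem}
\label{thm:blowup}
If an $r$-fold blow-up of $\chi$ is the order type of a simple arrangement of ply less than~$r$, then $\chi$ is stretchable.
\end{theorem}

We have to check that curves squeezed between copies inherit their orientations.
We do so in a setting which also covers convex bodies.
A \defn{system} is a finite family of curves such that any two meet exactly twice in $\Sph \times \R$, crossing each time, and any third one passes strictly above one of these two points and strictly below the other.
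Simple arrangements are systems.

For three curves $f,g,h$ without a common point, let $\omega(f,g,h)$ be the winding number around the origin of the loop
$$u \longmapsto \big( g(u)-f(u), \, h(u)-f(u) \big).$$
It is alternating.
In a system, this loop meets the vertical axis twice, on opposite sides of the origin.
Hence $\omega(f,g,h)$ is the sign of $h-g$ at the point where $g-f$ turns from positive to negative.
We call $\omega$ the \defn{order type} of the system.
For simple arrangements, it agrees with~\eqref{eq:orderType}.

\begin{lemma}
\label{lem:tubes}
Let $F_1,F_2,F_3$ be disjoint non-empty subfamilies of a system such that $\omega(f_1,f_2,f_3) = \sigma$ for all $f_i \in F_i$.
Let $g_1,g_2,g_3$ be curves with $\min F_i \le g_i \le \max F_i$.
Then $g_1,g_2,g_3$ have no common point, and $\omega(g_1,g_2,g_3) = \sigma$.
\end{lemma}

\begin{proof}
Let $T_i$ be the closed region between $\min F_i$ and $\max F_i$.
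We claim that $T_1 \cap T_2 \cap T_3$ is empty.
Otherwise, raise a common point vertically until it reaches the top of one of the three regions.
It then lies on a curve $f$, say of~$F_1$.
Follow $f$ counterclockwise up to the first point~$z$, possibly the starting one, where it meets a curve $f'$ of $F_2 \cup F_3$, say of~$F_2$.
No curve of $F_3$ was crossed on the way, so $z \in T_3$.
As no three curves of a system meet, some $h \in F_3$ passes strictly above $z$ and some $h' \in F_3$ passes strictly below~$z$.
Then $\omega(f,f',h) = -\omega(f,f',h')$, a contradiction.

Now choose $f_i \in F_i$.
The linear homotopy from $f_i$ to $g_i$ stays in~$T_i$.
The three curves thus never acquire a common point, and the winding number does not change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $F_x$ be the family of the $r$ copies of the element~$x$.
By Proposition~\ref{prop:sandwich}, there is a point $p_x$ with $\min F_x \le p_x^* \le \max F_x$.
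By Lemma~\ref{lem:tubes}, any three of these points $p_x,p_y,p_z$ are non-collinear and have orientation $\chi(x,y,z)$.
\end{proof}

We can now disprove the conjecture of M.~Pocchiola and G.~Vegter, whether isomorphism is understood in the M\"obius strip or in the projective plane.

\begin{corollary}
\label{coro:counterexample}
\begin{enumerate}[(i)]
\item For every $r \ge 2$, there is an order type on $9r$ elements such that, in each of its realizations by pseudotriangles, some $r$ of them have a common interior point.
In particular, some order type on $18$ elements is not realized by disjoint pseudotriangles.
\item There is a simple arrangement of $27$ pseudolines which is not isomorphic, in the projective plane, to the dual of any family of disjoint pseudotriangles.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Take an $r$-fold blow-up of~$\Rin$.
By Lemma~\ref{lem:Ringel} and Theorem~\ref{thm:blowup}, any realization has ply at least~$r$.
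We conclude by Proposition~\ref{prop:ply}(i).

(ii) Take a simple arrangement whose order type is a $3$-fold blow-up of~$\Rin$.
Assume that disjoint pseudotriangles realize a reorientation of it.
Among the three copies of each element~$x$, two get the same sign~$\varepsilon_x$.
Keeping only these two, we realize a $2$-fold blow-up of the order type $\varepsilon_x \varepsilon_y \varepsilon_z \, \Rin(x,y,z)$.
By Theorem~\ref{thm:blowup}, the latter is the order type of nine points~$p_x$.
The vectors $\varepsilon_x \cdot (p_x,1)$ contradict Lemma~\ref{lem:Ringel}.
\end{proof}

\begin{corollary}
\label{coro:hardness}
For every fixed $t \ge 1$, it is $\exists\R$-hard, and thus NP-hard, to decide whether an order type is realized by pseudotriangles covering no point more than $t$ times.
\end{corollary}

\begin{proof}
Deciding whether an order type $\chi$ is stretchable is $\exists\R$-complete~\cite{Mnev, Shor}.
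Let $\chi'$ be the $(t+1)$-fold blow-up of Lemma~\ref{lem:blowup}(i).
If $\chi$ is stretchable, then so is~$\chi'$, which is therefore realized by disjoint triangles.
Conversely, if $\chi'$ has a realization as in the statement, then $\chi$ is stretchable by Proposition~\ref{prop:ply}(i) and Theorem~\ref{thm:blowup}.
\end{proof}

\subsection{Convex bodies}
\label{subsec:convex}

A \defn{convex body} is a non-empty compact convex set $A \subset \R^2$.
Its \defn{support curve} is $h_A(u) \eqdef \max_{x \in A} \dotprod{x}{u}$.
A family of convex bodies \defn{realizes} $\chi$ if their support curves form a system with order type~$\chi$.
These are the orientable arrangements of~\cite{DHH}: each triple is oriented by the order in which its three bodies appear around their convex hull.

\begin{theorem}
\label{thm:convex}
There is an integer $m$ such that, for every $r \ge 2$, some order type on $mr$ elements has the following property: in each of its realizations by convex bodies, some $r$ of the bodies have a common point.
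In particular, some order type is not realized by disjoint convex bodies.
\end{theorem}

The dual of a point need not fit between two support curves, so we use polygons instead.
By a \defn{hexagon} we mean the convex hull of six points, not necessarily distinct.

\begin{lemma}
\label{lem:hexagon}
If the convex bodies $A_1,\dots,A_r$ have no common point, there is a hexagon $S$ with $\min_i h_{A_i} \le h_S \le \max_i h_{A_i}$.
\end{lemma}

\begin{proof}
By Helly's theorem, we may assume that $r \le 3$.
Let $o$ minimize the sum of the squared distances to the bodies, let $a_i$ be the point of $A_i$ nearest to~$o$, and set $w_i \eqdef a_i - o$.
Minimality gives $\sum_i w_i = 0$.
In particular, $o$ lies in $C \eqdef \conv \bigcup_i A_i$.
The set $I \eqdef \set{i}{w_i \ne 0}$ is non-empty, and for $i \in I$ the affine function $\ell_i(x) \eqdef \dotprod{x-o}{w_i}$ is positive on~$A_i$.

Let $S$ be the convex hull of the segments $C \cap \{\ell_i = 0\}$, for $i \in I$.
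It is a hexagon contained in~$C$, so $h_S \le \max_i h_{A_i}$.
For $u \in \Sph$, consider the convex set $Y \eqdef \set{x \in C}{\dotprod{x}{u} > h_S(u)}$.
If $Y$ is non-empty, each $\ell_i$ with $i \in I$ has a constant non-zero sign on it.
As these functions sum to zero, one of them is negative on~$Y$.
In all cases, $Y$ misses some~$A_i$, which means that $h_{A_i}(u) \le h_S(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Call an order type $\chi$ on $[m]$ \defn{hexagonal} if there are hexagons $S_1,\dots,S_m$ such that $\omega(h_{S_x},h_{S_y},h_{S_z})$ is defined and equals $\chi(x,y,z)$ for all distinct $x,y,z$.
We count these order types, in the spirit of the count for polygons in~\cite[Section~3]{DHH}.

Consider the differences of the $6m$ vertices of the hexagons.
The signs of their coordinates and of their pairwise determinants determine which differences vanish, and the cyclic order of the directions of the others, including ties.
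They therefore determine the successive weak orderings of the vertices by $\dotprod{\cdot}{u}$ as $u$ turns around~$\Sph$, hence the successive signs of all functions $h_{S_x} - h_{S_y}$, and hence all winding numbers.
These are the signs of $O(m^4)$ polynomials of degree at most $2$ in $12m$ variables.
Now $N \ge d$ polynomials of degree at most $D$ in $d \ge 2$ variables have at most $(50DN/d)^d$ sign patterns~\cite[Theorem~6.2.1]{MatousekLectures}.
So there are $2^{O(m \log m)}$ hexagonal order types, while there are $2^{\Omega(m^2)}$ order types~\cite{GoodmanPollack}.
We can thus fix $m$ and a non-hexagonal order type $\chi$ on~$[m]$.

Consider convex bodies realizing an $r$-fold blow-up of~$\chi$.
If the $r$ copies of each element had no common point, Lemmas~\ref{lem:hexagon} and~\ref{lem:tubes} would show that $\chi$ is hexagonal.
\end{proof}

\begin{remark}
The order type of Theorem~\ref{thm:convex} is found by counting and is not explicit.
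Those of Corollary~\ref{coro:counterexample} are explicit, but we do not claim that $18$ and $27$ are the smallest possible sizes.
\end{remark}


\section{The distance to stretchability}
\label{sec:distance}

Our second main result determines, up to a constant factor, how far from stretchable an arrangement of given size and ply can be.

\begin{theorem}
\label{thm:distance}
There are absolute constants $c, C, n_0 > 0$ with the following properties.
\begin{enumerate}[(i)]
\item For $t \ge 1$, the order type $\chi$ of any arrangement of $n$ pseudolines with ply at most $t$ satisfies
$$\dist(\chi) \le C \, t^{1/2} n^{5/2}.$$
This applies in particular to pseudotriangles covering no point more than $t$ times.
\item For all $n \ge n_0$ and $1 \le t \le n$, there are $n$ triangles, covering no point more than $t$ times, which realize an order type $\chi$ with
$$\dist(\chi) \ge c \, t^{1/2} n^{5/2}.$$
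\end{enumerate}
\end{theorem}

We prove the two parts in Sections~\ref{subsec:upper} and~\ref{subsec:lower}, and apply them to subword complexes in Section~\ref{subsec:multi}.
Note that contacts are allowed in~(i).

\subsection{Approximation by point sets}
\label{subsec:upper}

We will assign a point $p_f$ to each pseudoline~$f$.
The \defn{lens} $L_f$ is then the closed region of $\Sph \times \R$ between $f$ and~$p_f^*$.

\begin{proposition}
\label{prop:lenses}
Let $\Lambda$ be an arrangement of $n$ pseudolines with ply at most~$t$, where $1 \le t \le n$.
There are points $(p_f)_{f \in \Lambda}$ in general position such that every point of $\Sph \times \R$ lies in $O(\sqrt{tn})$ lenses.
\end{proposition}

Let $H$ be the set of pairs $(u,y) \in \Sph \times \R$ such that the angle of $u$ is in $[0,\pi)$.
We say that $(u,y) \in H$ \defn{splits} two curves if exactly one of them takes a value smaller than $y$ at~$u$.

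\begin{lemma}
\label{lem:matching}
Any arrangement $X$ has a matching with $\lfloor |X|/2 \rfloor$ pairs such that each point of $H$ splits at most $C_0 \sqrt{|X|}$ pairs, where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
We use the following theorem of B.~Chazelle and E.~Welzl~\cite{ChazelleWelzl}, in the form sharpened by D.~Haussler~\cite{Haussler}; see~\cite[Section~5.4]{MatousekDiscrepancy}.
If any $N$ sets of a set system on $X$ cut $X$ into $O(N^2)$ classes, then $X$ has a matching with $\lfloor |X|/2 \rfloor$ pairs such that each set separates $O(\sqrt{|X|})$ pairs.

We apply it to the sets $\set{f \in X}{f(u) < y}$, for $(u,y) \in H$.
Order $N$ points of $H$ by angle, and encode each $f \in X$ by its membership vector in $\{0,1\}^N$.
On three given coordinates, the patterns $101$ and $010$ cannot both occur.
Otherwise the difference of two pseudolines would take alternating strict signs at three angles in $[0,\pi)$, and would have no pivot.
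By the Sauer--Shelah lemma, there are at most $1 + N + \binom{N}{2}$ distinct vectors.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lenses}]
Let $r = 2^j$ satisfy $4t \le r < 8t$.
We form groups of size $r$ by repeated halving, as in the classical construction of $\varepsilon$-approximations.
Set $X_0 \eqdef \Lambda$.
For $0 \le i < j$, apply Lemma~\ref{lem:matching} to~$X_i$, and let $X_{i+1}$ contain one element of each pair.
Each element of $X_i$ is the \defn{leader} of a group of $2^i$ pseudolines, and two groups merge when their leaders are matched.
At the end, all but fewer than $r$ pseudolines are in groups of size~$r$.

Apply Proposition~\ref{prop:sandwich} with $s = t$ to each of these groups, and let $p_f$ be the resulting point for all $f$ in the group.
Choose $p_f$ arbitrarily for the remaining pseudolines.

Fix $z \in H$.
Call a member of a final group \defn{deviant} if $z$ splits it from its leader.
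A deviant pseudoline changed its leader, at some round~$i$, along a pair split by~$z$.
The number of deviant pseudolines is therefore at most
$$\sum_{i < j} 2^i \, C_0 \sqrt{n/2^i} \le 3 C_0 \sqrt{rn}.$$
In each group, at least $t$ members are not split from $p_f^*$ by~$z$.
If the group has fewer than $t$ deviant members, one of these $t$ members is not deviant, so $z$ does not split $p_f^*$ from the leader.
In such a group, only deviant members $f$ are split from~$p_f^*$.
In every other group, more than one eighth of the members are deviant.
Altogether, $z$ splits $f$ from $p_f^*$ for at most
$$D \eqdef r + 24\,C_0\sqrt{rn} = O(\sqrt{tn})$$
pseudolines~$f$.

Now assume that $(u,y) \in H$ lies in~$L_f$.
Then either $f(u) = y$, or $f$ is split from $p_f^*$ by $(u,y)$ or by $(u,y+\epsilon)$, for a small $\epsilon > 0$ independent of~$f$.
Hence $(u,y)$ lies in at most $2D+2$ lenses.
Since lenses are invariant under $(u,y) \mapsto (-u,-y)$, this holds on the whole cylinder.

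Finally, compact sets with empty intersection have neighborhoods with empty intersection.
The bound thus survives a small perturbation of the points $p_f$ into general position.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}(i)]
We may assume that $t \le n$, and we take the points of Proposition~\ref{prop:lenses}.
For each pair $(g,h)$ with $p_h \notin \core(g)$, fix a pivot of $p_h^* - g$, using Lemma~\ref{lem:core}.

Consider an ordered triple $(f,g,h)$ of distinct pseudolines.
Let $u$ be the pivot of $g-f$, let $v$ be the chosen pivot of $p_h^*-g$ if there is one, and let $w$ be the pivot of $p_f^*-p_h^*$.
Call the triple \defn{good} if
$$p_h \notin \core(g), \qquad \big(u,g(u)\big) \notin L_h, \qquad \big(v,p_h^*(v)\big) \notin L_f, \qquad \big(w,p_f^*(w)\big) \notin L_g.$$
The first condition fails for at most $tn^2$ triples.
In each other condition, the point depends on only two of the pseudolines, and the lens is that of the third.
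So all but $O(t^{1/2}n^{5/2})$ triples are good.

Let $(f,g,h)$ be good and set $\sigma \eqdef \chi(f,g,h)$.
We replace $h$, $f$ and $g$ by their points, one at a time.
\begin{enumerate}[(a)]
\item By definition, $\sigma \cdot (h-g)(u) > 0$.
The second condition then gives $\sigma \cdot (p_h^*-g)(u) > 0$.
\item Lemma~\ref{lem:rotation} applied to $(f,g,p_h^*)$ yields $\sigma \cdot (f-p_h^*)(v) \ge 0$.
The third condition then gives $\sigma \cdot (p_f^*-p_h^*)(v) > 0$.
\item Lemma~\ref{lem:rotation} applied to $(g,p_h^*,p_f^*)$ yields $\sigma \cdot (g-p_f^*)(w) \ge 0$.
The fourth condition then gives $\sigma \cdot (p_g^*-p_f^*)(w) > 0$.
\end{enumerate}
The last inequality says that $(p_h,p_f,p_g)$, and thus $(p_f,p_g,p_h)$, has orientation~$\sigma$.
\end{proof}

\begin{corollary}
\label{coro:subarrangement}
Any arrangement of $n$ pseudolines with ply at most $t \ge 1$ has a stretchable subarrangement of size $\Omega\big((n/t)^{1/4}\big)$.
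\end{corollary}

\begin{proof}
We may assume that $C \ge 1$.
Set $s \eqdef (n/t)^{1/4}/\sqrt{2C}$, and keep each pseudoline independently with probability~$s/n$.
On average, we keep $s$ pseudolines and at most $Cs^3\sqrt{t/n} = s/2$ wrong triples.
Delete one pseudoline from each of these triples.
\end{proof}

\subsection{Triangles far from all point sets}
\label{subsec:lower}

We first treat disjoint triangles.
We place a grid of small triangles around each point of the Pappus configuration, so that a constant proportion of its nearby projective images round to the forbidden pattern~\eqref{eq:Ringel}.

\begin{proposition}
\label{prop:lower}
There are constants $c_1, n_0 > 0$ such that, for all $n \ge n_0$, some $n$ disjoint triangles realize an order type $\chi$ with $\dist(\chi) \ge c_1 n^{5/2}$.
\end{proposition}

\begin{proof}
Let $X$ be the set of the nine points $E_k,P_i,Q_j$ of Example~\ref{exm:Ringel}.

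\smallskip
\emph{Three triangles.}
For each $j$, there is a triangle $T_j$ with $T_j^*(u_{jk}) > 0$ for all~$k$.
Indeed, consider the three points $u_{jk} + R\,(Q_j-E_k)$ for large~$R$.
The line $\dotprod{\cdot}{u_{jk}} = 1$ passes through the $k$th point.
It separates the other two, because the vectors $Q_j-E_k$ positively span the plane.
It is therefore tangent to the triangle formed by these points.
After scaling, we may assume that $T_j$ lies within distance $1/3$ of the origin.
Fix $\alpha > 0$ and open neighborhoods $U_{jk}$ of $u_{jk}$ on which $T_j^* \ge \alpha$.

\smallskip
\emph{Constants.}
Choose small pairwise disjoint closed disks $B_x$ centered at the points $x \in X$, such that for all choices of points $y_x \in B_x$:
\begin{itemize}
\item the triples in the first line of~\eqref{eq:Ringel} are counterclockwise, and
\item the left normal of $y_{P_i}-y_{E_k}$ is in $U_{jk}$ whenever $i+j+k = 0$.
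\end{itemize}
Let $\kappa$ bound all ratios $|y_{Q_j}-y_{E_k}| / |y_{P_i}-y_{E_k}|$.
Fix $0 < \eta < 1/10$ such that $(6\kappa+5)\eta < \alpha$.

The group $\mathrm{PGL}_3(\R)$ acts transitively on the $6$-dimensional manifold of non-collinear triples of points, and on the $5$-dimensional manifold of collinear triples of distinct points.
For distinct $x,x',x'' \in X$, the map $\gamma \mapsto (\gamma x, \gamma x', \gamma x'')$ thus has rank at least $5$ at the identity.
Five of its six components can then be completed into local coordinates on the group.
We can therefore choose a compact neighborhood $\Gamma$ of the identity, a probability measure $\mu$ with smooth density on~$\Gamma$, and a constant~$C_1$ such that:
\begin{itemize}
\item $\gamma x$ lies in the interior of $B_x$ for all $\gamma \in \Gamma$ and $x \in X$, and
\item for distinct $x,x',x'' \in X$ and any $\delta > 0$, the probability that $\gamma x, \gamma x', \gamma x''$ lie in three prescribed disks of radius $\delta$ is at most $C_1 \delta^5$.
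\end{itemize}

\smallskip
\emph{The family.}
Let $\delta > 0$ be small.
For each $x \in X$, take a translate $Z_x$ of the grid~$\delta\Z^2$.
Call $\gamma \in \Gamma$ \defn{aligned} if $\gamma x$ is within distance $\eta\delta$ of $Z_x$ for all $x \in X$.
For independent uniform translates, each $\gamma$ is aligned with probability $(\pi\eta^2)^9$.
We can thus fix the grids so that the aligned elements of $\Gamma$ have measure at least~$(\pi\eta^2)^9$.

For each $x \in X$ and $z \in Z_x \cap B_x$, we place one triangle at~$z$.
It is $z + \delta T_j$ if $x = Q_j$, and otherwise any triangle within distance $\eta\delta$ of~$z$.
We then translate each triangle by a generic vector of length at most~$\eta\delta$, so that no three share a tangent.
For small $\delta$, these triangles are disjoint, and there are at most $C_2 \delta^{-2}$ of them for a constant~$C_2$.
Let $\chi$ be their order type.

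\smallskip
\emph{Rounding.}
Let $\gamma$ be aligned, and set $y_x \eqdef \gamma x$.
For small~$\delta$, the point of $Z_x$ nearest to $y_x$ lies in~$B_x$.
We say that $\gamma$ \defn{selects} the triangle placed there, and denote its dual by~$f_x$.
Then
$$|f_{E_k} - y_{E_k}^*| \le 3\eta\delta, \qquad |f_{P_i} - y_{P_i}^*| \le 3\eta\delta, \qquad |f_{Q_j} - y_{Q_j}^* - \delta T_j^*| \le 2\eta\delta.$$
We claim that the nine selected triangles have the signs~\eqref{eq:Ringel}, as soon as $\delta$ is below a threshold independent of~$\gamma$.
For the first line of~\eqref{eq:Ringel}, this follows from the choice of the disks~$B_x$ and compactness.

For the second line, let $i+j+k = 0$ and let $u$ be the pivot of $f_{P_i}-f_{E_k}$.
Then $|\dotprod{y_{P_i}-y_{E_k}}{u}| \le 6\eta\delta$.
Moreover, $f_{P_i}-f_{E_k}$ is positive in the direction of $y_{P_i}-y_{E_k}$.
So $u$ is within $O(\delta)$ of the left normal of this vector, and $u \in U_{jk}$.
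Since $\gamma$ preserves collinearity, we also have $|\dotprod{y_{Q_j}-y_{E_k}}{u}| \le 6\kappa\eta\delta$.
Therefore
$$(f_{Q_j}-f_{P_i})(u) = (f_{Q_j}-f_{E_k})(u) \ge \delta \big( \alpha - (6\kappa+5)\eta \big) > 0,$$
which proves the claim.

\smallskip
\emph{Counting.}
Take a point set attaining $\dist(\chi)$.
By Lemma~\ref{lem:Ringel}, the nine triangles selected by any aligned $\gamma$ contain a wrong triple.
The elements $\gamma$ selecting a given triple have measure at most $C_1\delta^5$.
Hence
$$\dist(\chi) \ge (\pi\eta^2)^9 \, C_1^{-1} \, \delta^{-5}.$$
Given a large $n$, set $\delta \eqdef \sqrt{C_2/n}$ and add generic disjoint triangles until there are exactly~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distance}(ii)]
We may take $n_0$ to be an integer.
Let $r \eqdef \min(t, \lfloor n/n_0 \rfloor)$ and $m \eqdef \lfloor n/r \rfloor$.
Then $r \ge t/(2n_0)$, $m \ge n_0$ and $m \ge n/(2r)$.
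Take the $m$ triangles of Proposition~\ref{prop:lower}, and replace each of them by $r$ generic translates, very close to it.
The duals of two translates of one triangle differ by the dual of a non-zero vector, so they meet exactly once in the M\"obius strip.
Translates of different triangles remain disjoint.
The new family thus realizes an $r$-fold blow-up $\chi$, and covers no point more than $r \le t$ times.
By Lemma~\ref{lem:blowup}(ii),
$$\dist(\chi) \ge c_1 r^3 m^{5/2} \ge c \, t^{1/2} n^{5/2}$$
for a suitable constant~$c$.
It remains to add $n-mr$ generic triangles disjoint from all others.
\end{proof}

\subsection{Subword complexes of multipseudotriangulations}
\label{subsec:multi}

We conclude with the subword complexes of Example~\ref{exm:multi}.

\begin{theorem}
\label{thm:multi}
The order type $\chi$ of any $k$-pseudotriangulation of a set of $n+2k$ points satisfies $\dist(\chi) = O(k^{1/2}n^{5/2})$.
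Conversely, if $n/k$ is an integer larger than an absolute constant, some $k$-pseudotriangulation of a set of $n+2k$ points has $\dist(\chi) = \Omega(k^{1/2}n^{5/2})$.
\end{theorem}

For the lower bound, we need to blow up a pseudotriangulation.

\begin{lemma}
\label{lem:cabling}
Let $P$ be a point set in general position which spans no two parallel lines, and let $\Lambda$ be a $1$-pseudotriangulation of~$P$.
Then some set of $k|P|$ points has a $k$-pseudotriangulation whose order type is a $k$-fold blow-up of that of~$\Lambda$.
\end{lemma}

\begin{proof}
Fix a generic set $R$ of $k$ points, and replace each $p \in P$ by the \defn{cluster} $p + \epsilon R$, for a small generic $\epsilon > 0$.
Around each direction in which two duals $p^*,q^*$ of points of $P$ meet, choose a small arc of~$\Sph$, called a \defn{window}.
We take the windows pairwise disjoint, symmetric under $u \mapsto -u$, and such that no two duals of one cluster meet in a window.
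For small~$\epsilon$, the clusters of $p$ and $q$ meet only in the two windows of $\{p,q\}$, where their duals form a $k \times k$ grid.

In a window, a pseudoline $f \in \Lambda$ either follows a single dual~$p^*$, or \defn{bends}, that is, equals $\max(p^*,q^*)$ or $\min(p^*,q^*)$.
Define curves $f_1 \le \dots \le f_k$ as follows.
In a window where $f$ bends, take respectively the $k$ largest or the $k$ smallest of the $2k$ values of the two clusters.
Elsewhere $f$ follows some~$p^*$, and we take the $k$ values of the cluster of~$p$.
These curves are continuous and satisfy $f_i(-u) = -f_{k+1-i}(u)$.
As $f$ ranges over~$\Lambda$, they cover all values of the new point set except the $k$ largest and the $k$ smallest.

Each $f$ bends somewhere, because it is dual to a polygonal pseudotriangle.
In such a window, $f_1,\dots,f_k$ are the upper or lower $k$ levels of a $k \times k$ grid, which form the bubble sort network.
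Choose one such window, and turn the $\binom{k}{2}$ meeting points of $f_1,\dots,f_k$ in it into crossings, together with their antipodes.
This reverses the order of the $k$ curves.
We thus obtain $k$ pseudolines, any two of which cross once in the M\"obius strip.

Consider now two of the new pseudolines, coming from distinct $f,g \in \Lambda$.
In the windows where $f$ and $g$ cross, they follow duals of points and cross once.
Elsewhere, they are weakly ordered as $f$ and $g$ are.
So the new pseudolines form a $k$-pseudotriangulation.
In a window where $f$ and $g$ cross, the copies of a third pseudoline $h \in \Lambda$ lie on the same side of them as~$h$.
The order type is therefore a blow-up of that of~$\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
The upper bound follows from Proposition~\ref{prop:ply}(ii) and Theorem~\ref{thm:distance}(i).

For the lower bound, set $m \eqdef n/k$ and take $\lfloor (m+2)/3 \rfloor$ disjoint triangles as in Proposition~\ref{prop:lower}.
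Let $P$ consist of their vertices and at most two further points outside them, so that $|P| = m+2$.
We may perturb $P$ to make it generic.
The edges of the triangles form a pointed crossing-free graph.
Any such graph extends to a pointed pseudotriangulation~\cite[Section~2]{RoteSantosStreinu}, and our triangles are faces of it since they contain no other point of~$P$.
The order type of the dual $1$-pseudotriangulation thus has distance $\Omega(m^{5/2})$.
By Lemmas~\ref{lem:cabling} and~\ref{lem:blowup}(ii), some $k$-pseudotriangulation of $k(m+2) = n+2k$ points has distance $\Omega(k^3 m^{5/2}) = \Omega(k^{1/2}n^{5/2})$.
\end{proof}

Every simple arrangement is a facet of some subword complex of type~$A$.
In contrast, the geometric complexes with a given $k$ all avoid one pattern of size linear in~$k$.

\begin{corollary}
For every $k \ge 1$, there is an order type on $O(k)$ elements which is not the order type of a subarrangement of any $k$-pseudotriangulation of any point set.
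\end{corollary}

\begin{proof}
Such a subarrangement has ply at most~$k$.
If its order type is an $r$-fold blow-up of~$\Rin$, then Lemmas~\ref{lem:blowup}(ii) and~\ref{lem:Ringel} and Theorem~\ref{thm:distance}(i) give $r^3 \le C k^{1/2} (9r)^{5/2}$.
This fails for $r > 9^5 C^2 k$.
\end{proof}


\end{document}
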